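# Reliable Deniable Communication from Two Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Che, Bakshi and Jaggi proved that a public random codebook carries order $\sqrt n$ bits over $n$ uses of a binary symmetric channel, reliably to Bob and deniably from a warden Willie whose channel is noisier. We give a short proof of their theorem, with their constants and their super-exponentially small probability that the codebook fails to be deniable. We split the likelihood ratio against silence into the term of the transmitted codeword and the sum of the other terms. The moments of these two quantities control both reliability and deniability, and each reduces to a one-letter calculation. No typical sets or soft-covering lemma are needed. The argument also shows that an explicit code built from Reed–Solomon codes achieves the same throughput.

## I. Introduction

Alice may have a message for Bob, and Willie is listening. He does not need to read the message: it is enough for him to learn that one was sent. Alice and Bob share no key, and Willie knows their codebook. Their only advantage is that his channel is noisier. How much can Alice say while appearing to be silent?

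### A. The Square Root Law

For binary symmetric channels (BSCs), Che, Bakshi and Jaggi [1] showed that the answer is of order $\sqrt n$ bits. Their main theorem states that a sparse random codebook of suitable size is both reliable and deniable with high probability.

The hard part is deniability. The proofs in [1], [4], [5] first show that the output distribution of the codebook is close to its average over the ensemble, and then that this average is close to silence. The first step, called soft covering or resolvability, takes most of the work. We skip it and compare the codebook with silence directly. The complete achievability proof is Section III-D.

We also include a short converse and an explicit code. The secrecy and slow-fading variants in [1] are not treated.

### B. Related Works

- **Low probability of detection [2], [3].** Bash, Goeckel and Towsley established the square root law for Gaussian channels with a shared key. Wang, Wornell and Zheng found the exact constant under a relative entropy constraint.

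- **Resolvability [4]–[6].** Bloch extended the keyless result to discrete memoryless channels. Tahmasbi and Bloch found the optimal constant for variational distance, and Zhang, Zhou and Li determined the second-order term. These are the closest earlier proofs. Our threshold decoder, and the use of McDiarmid's inequality on the codebook, are taken from [4], [5].

- **Moment bounds [7]–[11].** Fractional moments of likelihood ratios go back to Gallager [7] for decoding and to Hayashi [8] for resolvability. They have been applied to covert communication in [10], [11]. Averaged over a random codebook, our deniability estimate is the one-shot inequality of Yu and Tan [9], which allows any target distribution. We reprove it in a few lines. Our simplification is to take silence as the target: the moment of the transmitted codeword then has a closed form, and the same two moments serve both Bob and Willie.

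- **Structured codes [12]–[15].** Zhang, Bakshi and Jaggi [12] concatenate a Reed–Solomon code with random inner codes. Bloch and Guha [13] use random codes over pulse-position modulation. Kadampot, Tahmasbi and Bloch [14] set Reed–Solomon codes aside for that modulation as too inflexible, and use polar codes instead. Our explicit code is the construction of Kautz and Singleton [15]. To our knowledge, its deniability has not been proved before. Unlike the codes of [12], [14], it comes with no efficient decoder.

| Proof | Approximates the ensemble output first | Treatment of likelihood ratios | Codebook |
|---|---|---|---|
| Che et al. [1] | yes | type classes and Chernoff bounds | random |
| Bloch [4] | yes | modified typical sets | random |
| Tahmasbi and Bloch [5] | yes | truncation and tail bounds | random |
| This work | no | two moments | random or explicit |

## II. Communication Model

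### A. Notational Conventions

Logarithms are natural; dividing a throughput by $\ln 2$ converts it to bits. We write $|x|$ for Hamming weight, $D$ for relative entropy, and $\mathbb V(P,Q)=\frac12\sum_y|P(y)-Q(y)|$ for variational distance.

Bob and Willie observe Alice's input through BSCs with crossover probabilities $0<p_b<p_w<1/2$. For $0<p<1/2$, put

$$
d(p)=(1-2p)\ln\frac{1-p}{p},\qquad \chi(p)=\frac{(1-2p)^2}{p(1-p)}.
$$

We abbreviate $d_b=d(p_b)$, $d_w=d(p_w)$ and $\chi_w=\chi(p_w)$. Note that $d_w<d_b$. The parameters $\epsilon_r,\epsilon_d$ lie in $(0,1)$.

### B. Reliability (Alice → Bob)

A codebook is a public list $x_1,\dots,x_N\in\{0,1\}^n$. Its *throughput* is $(\ln N)/\sqrt n$. When silent, Alice sends the zero word. Otherwise she sends $x_M$, with $M$ uniform on $\{1,\dots,N\}$. Bob outputs $\hat M\in\{0,1,\dots,N\}$, where $0$ means silence. The code is *$(1-\epsilon_r)$-reliable* if

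$$
P_e:=\Pr(\hat M\ne0\mid\text{silent})+\Pr(\hat M\ne M\mid\text{transmitting})<\epsilon_r .
$$

### C. Deniability (Alice → Willie)

Let $P_0$ and $P_1$ be the laws of Willie's observation when Alice is silent and when she transmits. The code is *$(1-\epsilon_d)$-deniable* if the false-alarm and missed-detection probabilities of every test sum to at least $1-\epsilon_d$. This is equivalent to $\mathbb V(P_0,P_1)\le\epsilon_d$.

## III. Main Results

**Theorem 1 (Converse).** *Fix $\gamma\in(\epsilon_d,1-\epsilon_r)$. Every $(1-\epsilon_r)$-reliable and $(1-\epsilon_d)$-deniable code, even one with a stochastic encoder, has throughput at most*

$$
d_b\sqrt{\frac{8}{\chi_w(1-\epsilon_d/\gamma)}}+O(n^{-1/4}).
$$

The bound in [1, Theorem 1] has an extra factor $(1-\epsilon_r/(1-\gamma))^{-1}>1$, so for fixed $\gamma$ and large $n$ it follows from this one.

**Theorem 2 (Achievability).** *Fix $c,r>0$. Draw $N=\lceil e^{r\sqrt n}\rceil$ codewords with independent Bernoulli$(\rho)$ entries, where $\rho=c/\sqrt n$. There is $a>0$ such that the following hold for all large $n$.*

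1. *If $c<2\epsilon_d/\sqrt{\chi_w}$ and $r>cd_w$, the code is $(1-\epsilon_d)$-deniable with probability at least $1-e^{-aN}$.*
2. *If $r<cd_b$, then $P_e\le e^{-a\sqrt n}$ with probability at least $1-e^{-a\sqrt n}$.*

For $c=\epsilon_d/\sqrt{\chi_w}$, the window $cd_w<r<cd_b$ is

$$
\epsilon_d\sqrt{p_w(1-p_w)}\,\ln\frac{1-p_w}{p_w}<r<\epsilon_d\sqrt{p_w(1-p_w)}\,\frac{1-2p_b}{1-2p_w}\ln\frac{1-p_b}{p_b}.
$$

This is exactly the window $r_L<r<r_U$ of [1, Theorem 2]. Letting $c$ approach $2\epsilon_d/\sqrt{\chi_w}$ covers every density allowed in [1, Lemma 2], and gives throughputs approaching $2r_U$. Part 2 also covers the stochastic codes of [1, Proposition 1], since decoding the index of the codeword decodes the message.

**Theorem 3 (Explicit codes).** *Suppose $0<c<2\epsilon_d/\sqrt{\chi_w}$ and $cd_w<r<cd_b$. For all large $n$, the deterministic code of Section III-E has throughput at least $r$, is $(1-\epsilon_d)$-deniable, and has $P_e\le e^{-\Omega(\sqrt n)}$.*

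### A. Notations and Definitions

Fix either channel, with crossover probability $p$, and write $d=d(p)$ and $\chi=\chi(p)$. Let $W_x$ be the output law on input $x$, and let $\mathbb E_0$ denote expectation under the silent law $W_0$. The likelihood ratio of $x$ against silence involves only the support of $x$:

$$
L_x(y)=\frac{W_x(y)}{W_0(y)}=\prod_{i\in\operatorname{supp}x}\ell(y_i),\qquad \ell(1)=\frac1{\ell(0)}=\frac{1-p}{p}.
$$

If the input bit is $0$, then $\ell(Y_i)$ has mean $1$ and variance $\chi$. If it is $1$, then $\ell(Y_i)^t$ has mean

$$
\lambda(t)=(1-p)\Big(\frac{1-p}{p}\Big)^{t}+p\Big(\frac{1-p}{p}\Big)^{-t}=1+td+O(t^2)\qquad(t\to0).
$$

**Definition 1.** Let $Y$ be the output when Alice sends $x_M$. The *own score* and the *rival score* are

$$
A=\frac1N L_{x_M}(Y),\qquad S=\frac1N\sum_{j\ne M}L_{x_j}(Y).
$$

We write $\mathbb E$ for expectation over the message and the noise, with the codebook fixed. We write $\overline{\mathbb E}$ when the codebook is averaged too.

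### B. High Level Intuition

If $x$ is sent, the mean of $L_{x'}(Y)$ is $(1+\chi)^s$, where $s$ is the number of ones shared by $x$ and $x'$. Two random words of weight $c\sqrt n$ share about $c^2$ ones. So the rival score stays bounded, however large the codebook is.

The own score is roughly $e^{(cd-r)\sqrt n}$. On Bob's channel it is huge, so the transmitted codeword stands out. On Willie's channel it is negligible. His optimal statistic $A+S$ is then essentially $S$, whose size is governed by $\chi_wc^2$.

### C. Converse (Theorem 1)

As in [1], [2], Willie tests the weight of his observation. Let $X$ be the transmitted word, and put

$$
k=\sqrt{\frac{8n}{\chi_w(1-\epsilon_d/\gamma)}},\qquad v=\frac{4n}{\chi_wk^2}=\frac{1-\epsilon_d/\gamma}{2}.
$$

On input $x$, the weight $|Y|$ has mean $np_w+(1-2p_w)|x|$ and variance $np_w(1-p_w)$. Willie raises an alarm if $|Y|\ge np_w+(1-2p_w)k/2$.

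By Chebyshev's inequality, the alarm probability is at most $v$ under silence and at least $1-v$ when $|x|>k$. No input makes an alarm less likely than silence does. Hence $\epsilon_d\ge(1-2v)\Pr(|X|>k)$, which says that $\Pr(|X|>k)\le\gamma$.

Now take Bob's channel, and put $A=L_X(Y)/N$ and $\delta=(1-\epsilon_r-\gamma)/2$. With probability at least $2\delta$, Bob is correct and $|X|\le k$. His decoding regions $\mathcal D_j$ are disjoint, so

$$
\Pr(\hat M=M,\ A\le\delta)\le\delta\sum_{j=1}^N W_0(\mathcal D_j)\le\delta .
$$

For $t>0$ we have $\lambda(t)\ge1$, and Markov's inequality gives

$$
\delta\le\Pr(A>\delta,\ |X|\le k)\le(\delta N)^{-t}\lambda(t)^k .
$$

Thus $\ln N\le k(d_b+O(t))+O(1/t)$ for small $t$. Take $t=n^{-1/4}$. ∎

### D. Achievability (Theorem 2)

The first lemma reduces both requirements to moments of the two scores.

**Lemma 1.** *For every codebook, every $t\in(0,1]$ and every $K>0$:*

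*(a) on Willie's channel,*

$$
2\,\mathbb V(P_0,P_1)^2\le D(P_1\|P_0)\le\frac1t\ln\big(\mathbb EA^t+\mathbb ES^t\big);
$$

*(b) on Bob's channel, a threshold decoder has*

$$
P_e\le K^t\,\mathbb EA^{-t}+\frac{1+\mathbb ES}{K}.
$$

*Proof.* (a) The first inequality is Pinsker's. Since $P_1(Y)/P_0(Y)=A+S$, Jensen's inequality gives

$$
D(P_1\|P_0)=\mathbb E\ln(A+S)\le\frac1t\ln\mathbb E(A+S)^t .
$$

Finally, $(A+S)^t\le A^t+S^t$.

(b) Bob outputs $j$ if it is the only index with $L_{x_j}(Y)\ge KN$, and outputs $0$ if there is no such unique index. Under silence each of the $N$ ratios has mean $1$, so he errs with probability at most $1/K$. Under transmission he errs only if $A<K$ or $S\ge K$. Apply Markov's inequality to $A^{-t}$ and to $S$. ∎

The second lemma computes these moments.

**Lemma 2.** *For the random codebook, on either channel:*

*(a) for every sufficiently small fixed $t\ne0$ with the sign of $r-cd$,*

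$$
\overline{\mathbb E}A^t\le e^{-\Omega(\sqrt n)};
$$

*(b) for every fixed $t\in(0,1]$,*

$$
\overline{\mathbb E}S^t\le e^{t(1+t)\chi c^2/2}+o(1).
$$

*Proof.* (a) The coordinates are independent, so

$$
\overline{\mathbb E}A^t=N^{-t}\big(1+\rho(\lambda(t)-1)\big)^n\le\exp\Big(t\sqrt n\,\big(cd-r+O(t)\big)+o(1)\Big).
$$

(b) Put $u=\rho(\ell-1)$. Averaging $L_x(y)$ over a random codeword $x$ gives

$$
G(y)=\prod_{i=1}^n\big(1+u(y_i)\big).
$$

So $Y$ has law $GW_0$ when the codebook is averaged. The rival codewords are independent of $Y$, so $\overline{\mathbb E}[S\mid Y]\le G(Y)$. By Jensen's inequality,

$$
\overline{\mathbb E}S^t\le\overline{\mathbb E}\,G(Y)^t=\big(\mathbb E_0(1+u)^{1+t}\big)^n=\Big(1+\tfrac{t(1+t)}2\chi\rho^2+O(\rho^3)\Big)^n .
$$

The last step is Taylor's formula with $\mathbb E_0u=0$, $\mathbb E_0u^2=\chi\rho^2$ and $u=O(\rho)$. Now use $n\rho^2=c^2$. ∎

#### 1) Achievability: Deniability

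Write $V=\mathbb V(P_0,P_1)$. Fix $t\in(0,1]$ so small that Lemma 2(a) applies on Willie's channel and $(1+t)\chi_wc^2<4\epsilon_d^2$. Average Lemma 1(a) over the codebook, using Jensen's inequality on both sides:

$$
2\big(\overline{\mathbb E}V\big)^2\le\frac1t\ln\big(\overline{\mathbb E}A^t+\overline{\mathbb E}S^t\big)\le\frac{(1+t)\chi_wc^2}{2}+o(1).
$$

Hence $\overline{\mathbb E}V\le\epsilon_d-\delta$ for some fixed $\delta>0$ and all large $n$. Replacing one codeword changes $V$ by at most $1/N$. McDiarmid's inequality therefore gives $\Pr(V>\epsilon_d)\le e^{-2\delta^2N}$.

#### 2) Achievability: Reliability

On Bob's channel, Lemma 2 gives $\overline{\mathbb E}S=O(1)$. It also gives $t\in(0,1]$ and $b>0$ with $\overline{\mathbb E}A^{-t}\le e^{-2b\sqrt n}$ for large $n$. Lemma 1(b) with $K=e^{b\sqrt n}$ yields $\overline{\mathbb E}P_e=O(e^{-b\sqrt n})$. Markov's inequality gives part 2 for any $a<b/2$. This proves Theorem 2. ∎

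**Remark 1 (Soft covering and the optimal constant).** Theorem 2 did not need soft covering, but the same moments give it. Work on Willie's channel with $r>cd_w$, and let $\bar P=GW_0$. We have $\overline{\mathbb E}[S/G]\le1$ and $\overline{\mathbb E}[1/G]=1$. For small $t\in(0,1/2]$, the argument of Lemma 1(a), followed by the Jensen and Cauchy–Schwarz inequalities, gives

$$
\overline{\mathbb E}D(P_1\|\bar P)\le\frac1t\ln\Big(1+\overline{\mathbb E}(A/G)^t\Big)\le\frac1t\big(\overline{\mathbb E}A^{2t}\big)^{1/2}\le e^{-\Omega(\sqrt n)}.
$$

By the Pinsker and McDiarmid inequalities, $\mathbb V(P_1,\bar P)\le e^{-\Omega(\sqrt n)}$ except with probability $\exp(-e^{\Omega(\sqrt n)})$. This is the conclusion of [1, Lemma 3].

Since $G(y)$ increases with $|y|$, the distance $\mathbb V(\bar P,P_0)$ is the largest gap between two binomial distribution functions. Their means are $c\sqrt{\chi_w}$ standard deviations apart. By the central limit theorem the distance tends to $2\Phi(c\sqrt{\chi_w}/2)-1$, where $\Phi$ is the standard normal distribution function. So in Theorem 2 it suffices that this limit be less than $\epsilon_d$, which gives the first-order constant of [5].

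### E. Explicit Codes (Theorem 3)

Lemma 1 holds for every codebook, so we only need a substitute for Lemma 2.

**Alice's encoder.** Let $q$ be the largest prime not exceeding $\sqrt n/c$, and put

$$
J=\lfloor c^2\rfloor+1,\qquad k=\Big\lfloor\frac{c\sqrt n}{J}\Big\rfloor,\qquad m=\Big\lceil\frac{r\sqrt n}{J\ln q}\Big\rceil .
$$

By the prime number theorem, $k/q\to c^2/J<1$. Hence $m\le k\le q$ for large $n$.

The *component code* has $N=q^m$ messages, namely the polynomials $f$ of degree less than $m$ over $\mathbb F_q$. The codeword of $f$ has $k$ blocks of length $q$, indexed by $i=0,\dots,k-1$. Block $i$ contains a single one, in position $f(i)$.

Alice sends $J$ component codewords with independent messages, followed by zeros. This fits because $Jkq\le n$. The throughput is $Jm\ln q/\sqrt n\ge r$.

**Lemma 3.** *The component code satisfies Lemma 2 with $\mathbb E$ in place of $\overline{\mathbb E}$, and with $c^2/J$ in place of $c^2$ in part (b).*

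*Proof.* (a) Every codeword has weight $k$, so

$$
\mathbb EA^t=N^{-t}\lambda(t)^k=\exp\Big(\frac{t\sqrt n}{J}\big(cd-r+O(t)\big)+o(\sqrt n)\Big).
$$

(b) For an output block $z\in\{0,1\}^q$, put $g(z)=\frac1q\sum_{s\in\mathbb F_q}\ell(z_s)$, and let $\mu=\mathbb E_0\,g^{1+t}$. In this proof $G$ denotes the product of $g$ over the $k$ blocks. By the symmetry of the positions within a block, $\mathbb EG^t=\mu^k$.

Consider the kernel

$$
H(s,s')=\mathbb E_0\big[\ell(z_s)\,\ell(z_{s'})\,g(z)^{t-1}\big].
$$

By symmetry it takes one value on the diagonal and one off it. By Cauchy–Schwarz, the first is at least the second. So $H(s,s')=h_0+h_1\mathbf 1\{s=s'\}$ with $h_0,h_1\ge0$. Averaging over $s$ and $s'$ shows that $h_0+h_1/q=\mu$.

Suppose $f$ is sent. On any set $U$ of evaluation points, at most $Nq^{-|U|}$ polynomials $f'\ne f$ agree with $f$. Indeed, there are $q^{m-|U|}-1$ of them if $|U|\le m$, and none otherwise. Expanding the product over the blocks,

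$$
\mathbb E\big[SG^{t-1}\mid f\big]=\frac1N\sum_{f'\ne f}\prod_{i=0}^{k-1}H\big(f(i),f'(i)\big)\le\sum_{U}h_0^{k-|U|}\Big(\frac{h_1}{q}\Big)^{|U|}=\mu^k .
$$

Concavity gives $S^t\le tSG^{t-1}+(1-t)G^t$, and therefore $\mathbb ES^t\le\mu^k$.

Under silence, $g-1$ is the average of $q$ independent, bounded, centered variables of variance $\chi$. Its fourth moment is $O(q^{-2})$, so its third absolute moment is $O(q^{-3/2})$. Since $g\ge\ell(0)>0$, Taylor's formula gives

$$
\mu=1+\frac{t(1+t)\chi}{2q}+O(q^{-3/2}).
$$

As $k/q\to c^2/J$, we obtain $\mu^k\to e^{t(1+t)\chi c^2/(2J)}$. ∎

**Deniability.** Relative entropy adds over the $J$ independent components, and the trailing zeros contribute nothing. For small fixed $t>0$ and large $n$, Lemmas 1(a) and 3 give

$$
2\,\mathbb V(P_0,P_1)^2\le\frac{(1+t)\chi_wc^2}{2}+o(1)<2\epsilon_d^2 .
$$

**Reliability.** Lemmas 1(b) and 3, with $K$ chosen as in Section III-D, show that each component has error $e^{-\Omega(\sqrt n)}$. Bob decodes the components separately and outputs $0$ unless all of them return a message. His error is at most $J$ times that of one component. This proves Theorem 3. ∎

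## Appendix: Useful Tools

**Pinsker's inequality** [16]. For distributions $P,Q$ on a finite set, $2\,\mathbb V(P,Q)^2\le D(P\|Q)$, with $D$ in nats.

**McDiarmid's inequality** [17]. Let $F$ be a function of $N$ independent random variables that changes by at most $1/N$ when any one of them is changed. Then $\Pr(F\ge\mathbb EF+\delta)\le e^{-2\delta^2N}$ for every $\delta>0$.
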